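\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hy}{\widehat{y}}

\title{Obstructions to the monoidal categorification of ordinary and generalized cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a cluster algebra with a positive theta basis need not have a monoidal categorification. Our example is skew-symmetrizable, has rank four, and has a reddening sequence. We exclude every category that satisfies a weak form of rigidity, which holds in all rigid categories and for modules over all quiver Hecke algebras. The obstruction passes to every cluster algebra of full rank that contains the example. It also applies to a reciprocal generalized cluster algebra of rank three. It comes from a Steinberg tensor product theorem, which we prove for the simple objects attached to a double arrow in an arbitrary such categorification.
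\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fomin and Zelevinsky \cite{FZ02} conjectured that the Laurent expansions of cluster variables have non-negative coefficients. Lee and Schiffler \cite{LS15} proved this in the skew-symmetric case, and Gross, Hacking, Keel, and Kontsevich \cite{GHKK18} proved it in general. The second proof uses a scattering diagram to construct \emph{theta functions}. When there is a reddening sequence, these form a basis that contains the cluster monomials and has non-negative structure constants.

Hernandez and Leclerc \cite{HL10} proposed a different explanation of positivity. A \emph{monoidal categorification} realizes a cluster algebra as the Grothendieck ring of a monoidal category, so that cluster monomials are classes of simple objects. Laurent coefficients and structure constants then count composition factors. Such categorifications have been built from quantum affine algebras \cite{HL10,Qin17,KKOP24}, quiver Hecke algebras \cite{KKKO18}, and coherent sheaves on affine Grassmannians \cite{CW19}. A graded categorification also gives positivity for the quantum cluster algebras of \cite{BZ05}. Quantum positivity is known for skew-symmetric matrices \cite{Dav18} and in rank three \cite{Tan26}, and is open for general skew-symmetrizable matrices.

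Both approaches have been extended to the generalized cluster algebras of Chekhov and Shapiro \cite{CS14}. Cheung, Kelley, and Musiker \cite{CKM21} and Mou \cite{Mou24} constructed their scattering diagrams and theta functions, and Burcroff, Lee, and Mou \cite{BLM25} proved that these are positive. Gleitz \cite{Gle14} found generalized cluster structures on Grothendieck rings of quantum affine algebras at roots of unity.

\vspace{1em}

This raises the question of whether the two approaches have the same reach. Does a cluster algebra with a positive theta basis always have a monoidal categorification? We show that it does not. We are not aware of an earlier example of a cluster algebra with a reddening sequence for which categorification has been ruled out.

Our only assumption on the category is \emph{weak rigidity} (Definition~\ref{def:weak}). It holds in every rigid category and for modules over every quiver Hecke algebra. We make no assumption on the ground field, and we do not use $R$-matrices, gradings, or affinizations.

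\subsubsection*{Structure of the article}

Section~\ref{sec:background} fixes conventions for seeds and categorifications. In Section~\ref{sec:extremal}, we attach two Laurent monomials to a simple object and use them to control the heads and socles of tensor products.

Section~\ref{sec:steinberg} treats a seed that contains a double arrow. The arrow determines a \emph{loop element} $z$. We show that every categorification contains simple objects whose classes are, up to monomials in the other variables, monic polynomials $w_k(z)$ of each degree $k$. We then determine these polynomials. Let $T_k$ and $U_k$ be the Chebyshev polynomials of the first and second kind.

\begin{theorem}[Theorem~\ref{thm:steinberg}]
In any weakly rigid monoidal categorification, there is a finite or infinite sequence $1=q_0<q_1<\cdots$, each term dividing the next, such that
\[ w_k=\prod_{r} U_{k_r}\bigl(T_{q_r}(z)\bigr). \]
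Here $k=\sum_r k_rq_r$ is the expansion of $k$ in the mixed base $(q_r)$.
\end{theorem}

In particular, the theta basis of the Kronecker cluster algebra is never the basis of simple objects (Corollary~\ref{cor:bases}).

In Section~\ref{sec:obstruction}, we find cluster variables that force $q_1=2$ and others that force $q_1=3$. Both kinds occur for the matrix
\begin{equation}\label{eq:B0}
B_\circ=\begin{pmatrix} 0&-2&2&3\\ 2&0&-2&-3\\ -1&1&0&0\\ -1&1&0&0\end{pmatrix},
\end{equation}
which has skew-symmetrizer $\mathrm{diag}(1,1,2,3)$. This gives our main result.

\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:red}]
Let $\cA$ be a cluster algebra of geometric type and of full rank. If $B_\circ$ is a principal submatrix of the exchange matrix of some seed, then $\cA$ has no weakly rigid monoidal categorification. The matrix $B_\circ$ has a reddening sequence.
\end{theorem}

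For generalized cluster algebras, the obstruction appears in rank three. It needs only the cubic exchange polynomial from the running example of \cite{CKM21}.

\begin{theorem}[Theorem~\ref{thm:generalized}]
The reciprocal generalized cluster algebra with initial exchange relations
\begin{equation}\label{eq:gen}
x_0x_0'=x_1^2+s,\qquad x_1x_1'=x_0^2+s,\qquad sh=x_0^3+ax_0^2x_1+ax_0x_1^2+x_1^3,
\end{equation}
where $a$ is a frozen variable, has no weakly rigid monoidal categorification.
\end{theorem}

\begin{remark}
Weak rigidity is a property that Kang, Kashiwara, Kim, and Oh isolated in \cite{KKKO15}. The monomials of Section~\ref{sec:extremal} are those that Kashiwara and Kim \cite{KK19} defined for quiver Hecke algebras by means of $R$-matrices. The formula for $w_k$ has the shape of the tensor product theorems of Steinberg and Lusztig for $\mathrm{SL}_2$ (see \cite{STWZ23}); the new point is that the cluster structure forces it. Kashiwara \cite{Kas12} showed that the classes of simple quiver Hecke modules can depend on the parameters of the algebra. Finally, $B_\circ$ is mutation equivalent to an oriented $4$-cycle. Weighted cycles of this kind appear in \cite{LZ16} as matrices without a global unfolding.
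\end{remark}

\begin{remark}
We do not decide whether quantum positivity holds for $B_\circ$. Our theorem shows that it cannot be deduced from a weakly rigid categorification of this algebra. We also say nothing about categories that are not weakly rigid.
\end{remark}

\section{Background}
\label{sec:background}

\subsection{Ordinary and generalized cluster algebras}

We work in geometric type. A seed consists of a cluster $(x_i)$ of free generators of a field $\cF$, some of them frozen, and an integer matrix $(b_{ij})$ with one column for each mutable index. The square part of the matrix on the mutable indices is skew-symmetrizable. We record the $j$-th column as the Laurent monomial
\[ \hy_j=\prod_i x_i^{b_{ij}}. \]
The seed has \emph{full rank} if the $\hy_j$ are multiplicatively independent. This condition is preserved by mutation.

Write $\hy_k=M_+/M_-$ with $M_\pm$ coprime monomials. Mutation in direction $k$ replaces $x_k$ by $x_k'=(M_++M_-)/x_k$ and inverts $\hy_k$. In every other $\hy_j$, it substitutes $M_+/x_k'$ for $x_k$ if $b_{kj}>0$, and $M_-/x_k'$ for $x_k$ if $b_{kj}<0$.

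In a \emph{reciprocal generalized} seed \cite{CS14,CKM21}, a direction $k$ may have a degree $r$ that divides its column, together with coefficients $a_j=a_{r-j}$, where $a_0=1$. The exchange relation is then
\[ x_kx_k'=\sum_{j=0}^r a_j\,M_+^{j/r}M_-^{1-j/r}, \]
and the matrix mutates as before. We treat $a_1,\dots,a_{r-1}$ as frozen variables. A \emph{cluster monomial} is a monomial with non-negative exponents in the variables of one cluster, frozen variables included.

We use the following form of the separation formula.

\begin{theorem}[Corollary 6.3 of \cite{FZ07}]\label{thm:sep}
Let a cluster variable be obtained by ordinary mutations in a set $J$ of directions. Then it equals
\[ \Bigl(\prod_{j\in J}x_j^{g_j}\Bigr)\,F\bigl((\hy_j)_{j\in J}\bigr) \]
times a Laurent monomial in the $x_i$ with $i\notin J$. The integers $g_j$ and the polynomial $F$ depend only on the mutation sequence and on $(b_{ij})_{i,j\in J}$.
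\end{theorem}

\subsection{Monoidal categorifications}

Throughout, $\cC$ is an abelian monoidal category in which every object has finite length and $\otimes$ is exact in each variable. Its Grothendieck ring $K_0(\cC)$ has a $\ZZ$-basis given by the classes of the simple objects.

\begin{definition}\label{def:weak}
The category $\cC$ is \emph{weakly rigid} if the following hold for every simple object $M$.
\begin{itemize}
\item[(R1)] If $f\colon A\to L\otimes M$ and $g\colon M\otimes N\to B$ are nonzero, then the composite $A\otimes N\to L\otimes M\otimes N\to L\otimes B$ is nonzero.
\item[(R2)] If $f\colon A\to M\otimes N$ and $g\colon L\otimes M\to B$ are nonzero, then the composite $L\otimes A\to L\otimes M\otimes N\to B\otimes N$ is nonzero.
\end{itemize}
\end{definition}

\begin{example}
A rigid category is weakly rigid. In (R1), duality turns $f$ and $g$ into nonzero maps $L^\vee\otimes A\to M$ and $M\to B\otimes N^\vee$, for the appropriate duals. The first is surjective and the second is injective, so their composite is nonzero. This composite corresponds to the map in (R1). The proof of (R2) is symmetric.

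Weak rigidity passes to full monoidal subcategories that are closed under subquotients. It also holds for finite-dimensional modules over quiver Hecke algebras \cite[Section 3]{KKKO15}.
\end{example}

If $\cC$ is weakly rigid, then so are the opposite category and the category obtained by reversing $\otimes$.

\begin{definition}\label{def:cat}
A \emph{monoidal categorification} of an ordinary or generalized cluster algebra is a category $\cC$ with an injective ring homomorphism $K_0(\cC)\to\cF$, under which every cluster monomial is the class of a simple object.
\end{definition}

This asks for less than \cite{HL10}. For instance, $K_0(\cC)$ may be the cluster algebra, the upper cluster algebra, or any other ring containing the cluster monomials. We use the same symbol for a cluster monomial and for its simple object.

The class of an object determines its composition factors. In particular, two objects that have the class of the same simple object are isomorphic. For example, $x\otimes x'\cong x'\otimes x$ when $x$ and $x'$ lie in a common cluster.

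\begin{remark}
In a graded categorification there is a central grading shift $q$, and it is $K_0(\cC)/(q-1)$ that embeds in $\cF$. All of our arguments apply to this case, with isomorphisms read up to shift.
\end{remark}

\section{Extremal monomials of simple objects}
\label{sec:extremal}

From now on, $\cC$ is a weakly rigid monoidal categorification. We begin with two general lemmas.

\begin{lemma}\label{lem:one}
Suppose that a simple object $S$ occurs exactly once in a composition series of $V$.
\begin{enumerate}
\item If $S$ is both a subobject and a quotient of $V$, then it is a direct summand.
\item If every simple subobject and every simple quotient of $V$ is isomorphic to $S$, then $V\cong S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the composite $S\to V\to S$ were zero, then $S$ would occur twice. This proves (1). In (2), a complement of $S$ has no simple subobject, so it is zero.
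\end{proof}

\begin{lemma}\label{lem:swap}
Let $W,N,N',S,S'$ be simple objects such that $N'\otimes S$ and $S'\otimes N$ are simple. Suppose that one of the following holds:
\begin{enumerate}
\item $S$ is a subobject of $W\otimes N$, and $S'$ is a quotient of $N'\otimes W$;
\item $S$ is a quotient of $W\otimes N$, and $S'$ is a subobject of $N'\otimes W$.
\end{enumerate}
Then $[S]/[N]=[S']/[N']$.
\end{lemma}

\begin{proof}
Apply (R2) in the first case and (R1) in the second, with $M=W$. In each case we get a nonzero map between the simple objects $N'\otimes S$ and $S'\otimes N$.
\end{proof}

Now fix a seed $\Sigma$. A \emph{monomial object} is the simple object of a cluster monomial of $\Sigma$. An object $V$ is \emph{Laurent} if $[V]$ is a Laurent polynomial in the cluster of $\Sigma$. In that case, for a sufficiently divisible monomial object $N$, all composition factors of $V\otimes N$ and of $N\otimes V$ are monomial objects. It follows that $[V]$ has non-negative coefficients and that all subquotients of $V$ are Laurent.

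\begin{prop}\label{prop:sigma}
Let $W$ be a simple Laurent object. There are Laurent monomials $\sigma(W)$ and $\rho(W)$, both occurring in $[W]$, such that the following hold for all monomial objects $N$ and $S$.
\begin{enumerate}
\item If $S$ is a subobject of $W\otimes N$ or a quotient of $N\otimes W$, then $[S]=\sigma(W)[N]$.
\item If $S$ is a quotient of $W\otimes N$ or a subobject of $N\otimes W$, then $[S]=\rho(W)[N]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $N_0$ sufficiently divisible, a simple subobject $S_0$ of $W\otimes N_0$, and a simple quotient $S_0'$ of $N_0\otimes W$. Tensor products of monomial objects are simple. So Lemma~\ref{lem:swap} gives $[S_0]=[S_0']$, and we put $\sigma(W)=[S_0]/[N_0]$. Comparing $S$ with $S_0'$ or with $S_0$, by the same lemma, proves (1). The proof of (2) is symmetric.
\end{proof}

We write $\sigma_\Sigma$ and $\rho_\Sigma$ when the seed varies. Reversing $\otimes$ interchanges $\sigma$ and $\rho$.

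\begin{lemma}\label{lem:product}
Let $V_1,\dots,V_k$ be simple Laurent objects.
\begin{enumerate}
\item Some composition factor $S$ of $V_1\otimes\dots\otimes V_k$ has $\sigma(S)=\prod_i\sigma(V_i)$. Some composition factor $S$ has $\rho(S)=\prod_i\rho(V_i)$.
\item If $S$ is a simple subobject of $V_1\otimes V_2$, then $\rho(S)/\rho(V_2)$ occurs in $[V_1]$, and $\sigma(S)/\sigma(V_1)$ occurs in $[V_2]$.
\item If $S$ is a simple quotient of $V_1\otimes V_2$, then $\sigma(S)/\sigma(V_2)$ occurs in $[V_1]$, and $\rho(S)/\rho(V_1)$ occurs in $[V_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a sufficiently divisible monomial object.

(1) Applying Proposition~\ref{prop:sigma} repeatedly, we find a monomial subobject of $V_1\otimes\dots\otimes V_k\otimes N$ with class $[N]\prod_i\sigma(V_i)$. It embeds in $S\otimes N$ for some composition factor $S$. For $\rho$, use quotients instead.

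(2) Choose a surjection $V_2\otimes N\to N_1$ with $[N_1]=\rho(V_2)[N]$. By (R1), the induced map $S\otimes N\to V_1\otimes N_1$ is nonzero. Any simple quotient of its image has class $\rho(S)[N]$ and is a composition factor of $V_1\otimes N_1$. This proves the first claim.

For the second, choose a surjection $N\otimes V_1\to N_2$ with $[N_2]=\sigma(V_1)[N]$. By (R2), the induced map $N\otimes S\to N_2\otimes V_2$ is nonzero, and any simple quotient of its image has class $\sigma(S)[N]$.

(3) This is (2) in the opposite category, where $\sigma$ and $\rho$ are interchanged.
\end{proof}

\section{Kronecker pairs and a Steinberg theorem}
\label{sec:steinberg}

In this section, we study the simple objects attached to a double arrow. Section~\ref{sub:kron} collects the identities that we need. Sections~\ref{sub:loop} and~\ref{sub:imag} construct the simple objects, and Section~\ref{sub:stein} computes their classes.

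\subsection{Kronecker pairs}
\label{sub:kron}

A \emph{Kronecker pair} in a seed is a pair of mutable directions $0,1$ that have ordinary exchange relations and satisfy $b_{10}=2=-b_{01}$. Alternating mutations in these directions produce cluster variables $x_n$ and seeds $\Sigma_n$, for $n\in\ZZ$, where $\Sigma_n$ contains $x_n$ and $x_{n+1}$.

The other variables of $\Sigma_0$, whether frozen or not, belong to every $\Sigma_n$. We call monomials in them \emph{coefficient monomials}. Let $\Pi$ be the group of Laurent monomials in these variables, and let $\Pi_\QQ$ be the group obtained by allowing rational exponents. We write $f\sim g$ when $f\in\Pi_\QQ\, g$.

To normalize the exchange relations, put
\[ \tau=(\hy_0\hy_1)^{1/2},\qquad \xi_0=x_0,\qquad \xi_1=\tau x_0,\qquad c=\hy_1x_0^2\in\Pi . \]
Then $\xi_1\sim x_1$, $\hy_0=\xi_1^2/c$, and $\hy_1=c/\xi_0^2$. Define $\xi_n$ for all $n$ by
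\[ \xi_{n-1}\xi_{n+1}=\xi_n^2+c. \]
By Theorem~\ref{thm:sep}, $x_n\sim\xi_n$. Write $\tau_n=\xi_{n+1}/\xi_n$. The \emph{loop element}
\begin{equation}\label{eq:z}
z=\frac{\xi_{n-1}+\xi_{n+1}}{\xi_n}=\tau_n+\tau_n^{-1}+\frac{c}{\xi_n\xi_{n+1}}
\end{equation}
does not depend on $n$. The elements $z$ and $\tau$ are algebraically independent over $\QQ(\Pi_\QQ)$.

Write $z=\omega+\omega^{-1}$. For $f\in\ZZ[z]$, expand $f=\sum_j f_j\omega^j$, and call $f_j$ the multiplicity of the \emph{weight} $j$. We say that $f$ has \emph{parity} $k$ if all of its weights are congruent to $k$ modulo $2$. The Chebyshev polynomials are
\[ T_k=\omega^k+\omega^{-k}\quad(k\geq 1),\qquad U_k=\omega^k+\omega^{k-2}+\dots+\omega^{-k}\quad(k\ge0). \]
By \eqref{eq:z}, we have $\xi_n=A\omega^n+B\omega^{-n}$, where $AB(\omega-\omega^{-1})^2=c$. Hence
\begin{equation}\label{eq:cheb}
f(z)\,\xi_n=\sum_j f_j\,\xi_{n+j},\qquad \xi_n\xi_{n+k+2}=\xi_{n+1}\xi_{n+k+1}+c\,U_k(z).
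\end{equation}

Grade Laurent expansions in $\Sigma_n$ by the total degree in $\xi_n,\xi_{n+1}$. The part of $f(z)$ of degree $0$ is $\sum_j f_j\tau_n^j$, and the part of $\xi_{n+j}$ of degree $1$ is $\xi_n\tau_n^j$. Thus $\tau_n^j$ occurs in $f(z)$ exactly when $j$ is a weight of $f$.

\subsection{The loop object}
\label{sub:loop}

\begin{prop}\label{prop:X}
There is a simple object $X$ with $[X]=\zeta z$ for some $\zeta\in\Pi_\QQ$.
\end{prop}

\begin{proof}
Let $W=x_{-1}\otimes x_2$. We first show that $W$ is not simple. Suppose that it is.

The object $x_2\otimes x_0$ has length two. One of its factors, $G$, has $[G]\sim\xi_1^2$. The object $E=x_{-1}\otimes G$ also has length two. Its factors are distinct monomial objects of $\Sigma_0$, with classes $\sim\xi_0^2\xi_1$ and $\sim\xi_1$. Name them so that $E_1$ is a subobject of $E$ and $E_2=E/E_1$.

Assume that $G$ is a subobject of $x_2\otimes x_0$. By Lemma~\ref{lem:swap}, it is also a quotient of $x_0\otimes x_2$. Then $E_1$ is a subobject of $W\otimes x_0$, and $E_2$ is a quotient of
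\[ x_0\otimes W\cong x_{-1}\otimes x_0\otimes x_2. \]
Since $W$ is simple, Lemma~\ref{lem:swap} gives $[E_1]=[E_2]$, which is false.

Otherwise, $G$ is a quotient of $x_2\otimes x_0$, and hence a subobject of $x_0\otimes x_2$. Then $E_2$ is a quotient of $W\otimes x_0$ and $E_1$ is a subobject of $x_0\otimes W$. This gives the same contradiction.

Next, we have
\[ [W]\sim\xi_0\xi_1+c\tau+c\tau^{-1}+\frac{c^2}{\xi_0\xi_1}. \]
The composition factors of $W$ partition these four terms. The object $W\otimes x_0$ has three composition factors, with classes $\sim\xi_0^2\xi_1$, $\sim\xi_1$, and $\sim\xi_{-1}$. The last of them accounts for both the third and the fourth term. So these two terms belong to the same composition factor of $W$. In the same way, the factor $\sim\xi_2$ of $W\otimes x_1$ shows that the second and fourth terms belong to the same composition factor. Since $W$ is not simple, the last three terms form the class of a simple object.
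\end{proof}

\begin{lemma}\label{lem:orient}
After reversing $\otimes$ if necessary, we have $\sigma_{\Sigma_n}(X)=\zeta\tau_n$ and $\rho_{\Sigma_n}(X)=\zeta\tau_n^{-1}$ for every $n$.
\end{lemma}

\begin{proof}
For a sufficiently divisible coefficient monomial $m$, the object $X\otimes x_n\otimes m$ has two composition factors, with classes $\sim\xi_{n+1}$ and $\sim\xi_{n-1}$. Call $n$ \emph{positive} if the first is a subobject, and \emph{negative} if the second is. Proposition~\ref{prop:sigma} gives
\begin{align*}
n\text{ positive}:&\qquad \sigma_{\Sigma_n}(X)=\zeta\tau_n,\qquad \rho_{\Sigma_{n-1}}(X)=\zeta\tau_{n-1}^{-1};\\
n\text{ negative}:&\qquad \rho_{\Sigma_n}(X)=\zeta\tau_n,\qquad \sigma_{\Sigma_{n-1}}(X)=\zeta\tau_{n-1}^{-1}.
\end{align*}
So $n$ and $n+1$ cannot have opposite signs. Therefore all $n$ are positive or all $n$ are negative, and reversing $\otimes$ interchanges the two cases.
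\end{proof}

We assume from now on that the conclusion of Lemma~\ref{lem:orient} holds. Note that $\zeta^2\in\Pi$, because $\zeta\tau$ and $\tau^2$ are Laurent monomials with integer exponents.

\subsection{Imaginary simple objects}
\label{sub:imag}

\begin{lemma}\label{lem:factors}
Let $[V]=\mu f(z)$ with $\mu\in\Pi_\QQ$ and $f\in\ZZ[z]$. Then every composition factor of $V$ has class $\mu g(z)$, where $g\in\ZZ[z]$ and $0\leq g_j\leq f_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $S$ be a composition factor, and let $m$ be a sufficiently divisible coefficient monomial. By \eqref{eq:cheb}, the composition factors of $V\otimes x_n\otimes m$ are cluster monomials $\sim\xi_{n+j}$, with multiplicities $f_j$. Taking $n=0$ and $n=1$, we obtain
\[ [S]/\mu=\sum_j g_j\frac{\xi_j}{\xi_0}=\sum_j g_j'\frac{\xi_{1+j}}{\xi_1},\qquad 0\le g_j,g_j'\le f_j. \]
The first sum lies in $\ZZ[z]+\ZZ[z]\tau$, and its coefficient of $\tau$ is $\sum_j g_j(\omega^j-\omega^{-j})/(\omega-\omega^{-1})$. The second sum lies in $\ZZ[z]+\ZZ[z]\tau^{-1}$. Since $z$ and $\tau$ are algebraically independent, the coefficient of $\tau$ vanishes. So $g_j=g_{-j}$, and \eqref{eq:cheb} gives $[S]=\mu g(z)$ with $g=\sum_j g_j\omega^j$.
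\end{proof}

\begin{prop}\label{prop:W}
For each $k\geq 0$, there is a monic polynomial $w_k\in\ZZ[z]$ of degree $k$ and parity $k$, whose weights have non-negative multiplicities, with the following property. For every sufficiently divisible $\mu\in\zeta^k\Pi$, the element $\mu w_k(z)$ is the class of a simple object $W_k(\mu)$, and for all $n$,
\begin{equation}\label{eq:ext}
\sigma_{\Sigma_n}(W_k(\mu))=\mu\tau_n^{k},\qquad \rho_{\Sigma_n}(W_k(\mu))=\mu\tau_n^{-k}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mu=\zeta^km$, where $m$ is a coefficient monomial. The object $X^{\otimes k}\otimes m$ has class $\mu z^k$, and the weights $\pm k$ of $z^k$ have multiplicity one. By Lemma~\ref{lem:factors}, exactly one composition factor has class $\mu$ times a polynomial of degree $k$. Call it $W_k(\mu)$. Its polynomial is monic and has parity $k$. No other composition factor contains the monomials $\mu\tau_n^{\pm k}$, so \eqref{eq:ext} follows from Lemmas~\ref{lem:product}(1) and~\ref{lem:orient}.

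It remains to show that the polynomial does not depend on $\mu$. If $\mu$ is sufficiently divisible, then $W_j(\mu)$ is defined for all $j\leq k$ with $j\equiv k\pmod 2$. The classes of these objects span the group of all $\mu f(z)$ with $f$ of parity $k$ and degree at most $k$. So they are the only simple objects with classes in that group.

Let $m'$ be another coefficient monomial. The composition factors of $W_k(\mu)\otimes m'$ are then of the form $W_j(\mu m')$, and $j=k$ occurs once. A simple subobject $S$ has $\sigma(S)=\mu m'\tau^k$, by Proposition~\ref{prop:sigma} applied to $S\otimes N\subset W_k(\mu)\otimes m'\otimes N$. Hence $S=W_k(\mu m')$. The same holds for simple quotients, using $\rho$. By Lemma~\ref{lem:one}(2), we get $W_k(\mu)\otimes m'\cong W_k(\mu m')$. Any two values of $\mu$ have a common multiple, so the polynomial is independent of $\mu$.
\end{proof}

Clearly $w_0=1$ and $w_1=z$. The next statement is the way in which cluster variables will constrain the $w_k$.

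\begin{cor}\label{cor:split}
Suppose that $\sum_i\mu_if_i(z)$ is the class of an object. Here $\mu_i\in\Pi_\QQ$, each $f_i\in\ZZ[z]$ is nonzero and has a parity, and the pairs $(\mu_i,\text{parity of }f_i)$ are distinct. If some $f_i$ is a positive multiple of $T_k$, then $w_k=T_k$.
\end{cor}

\begin{proof}
By \eqref{eq:z}, the summands $\mu_if_i(z)$ have no Laurent monomials in common. So each of them has integer exponents, and $\mu_i\in\zeta^{\deg f_i}\Pi$. Multiply by a sufficiently divisible coefficient monomial $m$, and expand the $i$-th summand in the classes $[W_j(\mu_im)]$. Different summands involve different simple objects, so all coefficients are non-negative.

Thus a positive multiple of $T_k$ is a non-negative combination of the $w_j$, in which $w_k$ appears. Hence the only weights of $w_k$ are $\pm k$.
\end{proof}

\begin{remark}\label{rk:suppress}
Tensoring with a coefficient monomial, on either side, sends $W_k(\mu)$ to another object of the same family, and likewise for cluster monomials of the $\Sigma_n$. It also preserves nonzero morphisms. Each argument below involves finitely many objects. So we may take all coefficient monomials to be sufficiently divisible, and we omit them from the notation. We write $W_k$ for $W_k(\mu)$. In particular, $W_0$ denotes a coefficient monomial.
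\end{remark}

\begin{lemma}\label{lem:degree}
If $W_k$ is a subobject or a quotient of $W_i\otimes W_j$, then $k-j$ is a weight of $w_i$ and $k-i$ is a weight of $w_j$.
\end{lemma}

\begin{proof}
Combine parts (2) and (3) of Lemma~\ref{lem:product} with \eqref{eq:ext}, and use the symmetry of weights under $\omega\mapsto\omega^{-1}$.
\end{proof}

The objects $W_k$ behave as if they were self-dual.

\begin{lemma}\label{lem:dual}
For every $k$, the object $W_0$ is both a quotient and a subobject of $W_k\otimes W_k$.
\end{lemma}

\begin{proof}
We first construct two surjections.

Any simple quotient of $x_n\otimes W_k$ is some $x_{n+j}$, by \eqref{eq:cheb}. Tensor on the left with a sufficiently divisible monomial object of $\Sigma_n$, and apply Proposition~\ref{prop:sigma}. This shows that $\xi_n\tau_n^k$ occurs in the expansion of $\xi_{n+j}$, so $j=k$. We obtain a surjection
\[ x_n\otimes W_k\to x_{n+k}. \]

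By the proof of Lemma~\ref{lem:orient}, $x_{n+2}$ is a subobject of $W_1\otimes x_{n+1}$. So $x_{n+2}\otimes x_n$ is a subobject of $W_1\otimes x_{n+1}\otimes x_n$. By Proposition~\ref{prop:sigma} in $\Sigma_n$, its simple subobjects have class $\sim\xi_{n+1}^2$. The other term of the exchange relation is therefore a quotient, and we obtain a surjection
\[ x_{n+2}\otimes x_n\to W_0. \]

Composing such maps gives a surjection $x_{n+k+2}\otimes x_n\otimes W_k\to W_0$. Hence $S\otimes W_k$ surjects onto $W_0$ for some composition factor $S$ of $x_{n+k+2}\otimes x_n$.

Choose $n$ with $2n+k+2\in\{0,1\}$. Iterating \eqref{eq:cheb} shows that $\xi_n\xi_{n+k+2}$ is the sum of $c(U_k+U_{k-2}+\cdots)$ and one of $\xi_0^2$, $\xi_0\xi_1$. So $S$ is either a monomial object of $\Sigma_0$ of degree $2$, or $W_j$ with $j\le k$. In the first case, Proposition~\ref{prop:sigma} would give $[W_0]=\sigma(W_k)[S]$. This is impossible, since the two sides have degrees $0$ and $2$. In the second case, Lemma~\ref{lem:degree} shows that $-k$ is a weight of $w_j$, so $j=k$.

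Thus $W_0$ is a quotient of $W_k\otimes W_k$. This conclusion is unaffected by reversing $\otimes$. We may therefore apply it to the opposite category, which proves the other half of the lemma.
\end{proof}

\subsection{The tensor product theorem}
\label{sub:stein}

Let $1=q_0<q_1<\cdots$ be a finite or infinite sequence in which each term divides the next. Every $k\geq0$ has a unique expansion $k=\sum_rk_rq_r$ with $0\le k_r<q_{r+1}/q_r$. If the sequence is finite, the last digit is unbounded.

\begin{theorem}\label{thm:steinberg}
Let $\cC$ be a weakly rigid monoidal categorification of an ordinary or generalized cluster algebra, and fix a Kronecker pair. Then there is a sequence $(q_r)$ as above such that
\[ w_k=\prod_r U_{k_r}(T_{q_r}(z))\qquad\text{for all }k\geq 0. \]
In particular, for $k\geq1$, we have $w_k=T_k$ if and only if $k$ is one of the $q_r$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that $w_q=T_q$. We claim that there is an $\ell\in\{2,3,\dots,\infty\}$ such that $w_{qi}=U_i(T_q)$ for all $i<\ell$, and $w_{q\ell}=T_{q\ell}$ if $\ell$ is finite.

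Let $i\geq 2$. Assume inductively that $w_{qj}=U_j(T_q)$ for $j<i$, and that $W_{q(i-1)}$ is a direct summand of $W_q\otimes W_{q(i-2)}$. Both assumptions hold for $i=2$. Put
\[ V=W_q\otimes W_{q(i-1)},\qquad\text{so that}\qquad [V]\sim U_i(T_q)+U_{i-2}(T_q). \]
Lemma~\ref{lem:dual} and (R2) give a nonzero map
\[ V\to W_q\otimes W_q\otimes W_{q(i-2)}\to W_{q(i-2)}. \]
Lemma~\ref{lem:dual} and (R1) give a nonzero map $W_{q(i-2)}\to V$. The object $W_{qi}$ occurs exactly once in $V$. There are two cases.

If $W_{q(i-2)}$ occurs at least twice in $V$, then the weights of $w_{qi}$ are among those of
\[ U_i(T_q)-U_{i-2}(T_q)=T_{qi}. \]
So $w_{qi}=T_{qi}$, and we take $\ell=i$.

If $W_{q(i-2)}$ occurs once, then $V\cong W_{q(i-2)}\oplus V'$ by Lemma~\ref{lem:one}(1). Let $W_k$ be a simple subobject or quotient of $V'$. By Lemma~\ref{lem:degree}, $k-q(i-1)=\pm q$. Since $W_{q(i-2)}$ does not occur in $V'$, we have $k=qi$. Lemma~\ref{lem:one}(2) now gives $V'\cong W_{qi}$. So $w_{qi}=U_i(T_q)$, and the induction continues. This proves the claim.

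\textbf{Step 2.} Begin with $q_0=1$, for which $w_1=T_1$. Given $q_r$, apply Step 1 and put $q_{r+1}=q_r\ell$. The sequence stops if $\ell=\infty$.

\textbf{Step 3.} We prove the formula by induction on $k$. Let $k_r$ be the last nonzero digit of $k$, and put $q=q_r$. Write $k=a+qb$, with $b=k_r$ and $0\le a<q$. By Step 1, $w_{qb}=U_b(T_q)$, and all of its weights are congruent to $qb$ modulo $2q$.

Let $W_j$ be a simple subobject or quotient of $W_a\otimes W_{qb}$. Lemma~\ref{lem:degree} gives
\[ j-qb\equiv a \pmod{2q},\qquad |j-qb|\le a. \]
Since $a<q$, this forces $j=k$. The object $W_k$ occurs once in $W_a\otimes W_{qb}$, so this product is simple by Lemma~\ref{lem:one}(2). Hence $w_k=w_aw_{qb}$, as required.

Finally, the multiplicities of the weights of $w_k$ add up to $\prod_r(k_r+1)$. This equals $2$ exactly when $k$ is one of the $q_r$.
\end{proof}

\begin{example}\label{ex:small}
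There are three possibilities in low degree:
\[
\begin{array}{c|c|c}
 & w_2 & w_3\\ \hline
q_1=2 & z^2-2 & z^3-2z\\
q_1=3 & z^2-1 & z^3-3z\\
q_1>3\text{, or no }q_1 & z^2-1 & z^3-2z
\end{array}
\]
Here $T_2=z^2-2$ and $T_3=z^3-3z$. These two polynomials never appear in the same row.
\end{example}

The Kronecker cluster algebra has a basis consisting of the cluster monomials and the elements $T_k(z)$, up to coefficients \cite{SZ04}. This is its theta basis (see \cite{MQ23}). Replacing $T_k(z)$ by $z^k$ gives the generic basis.

\begin{cor}\label{cor:bases}
Neither the theta basis nor the generic basis of the Kronecker cluster algebra is the basis of simple objects of a weakly rigid monoidal categorification.
\end{cor}

\begin{proof}
The first would require $w_2=T_2$ and $w_3=T_3$. The second would require $w_2=z^2$. Both are excluded by Example~\ref{ex:small}.
\end{proof}

\section{Cluster algebras with no monoidal categorification}
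\label{sec:obstruction}

We now produce cluster variables whose expansions contain $T_2$ and $T_3$. They already appear in algebras of rank three and affine type. For related exchange relations among affine theta functions, see \cite{RS26}.

\subsection{A computation in rank three}

Let $x_0,x_1,s,\kappa,p_0,\dots,p_d$ be indeterminates. Define $x_n$ by
\[ x_{n-1}x_{n+1}=x_n^2+s\kappa. \]
Define $z$ and $\omega$ as in Section~\ref{sub:kron}, with $\xi_n=x_n$ and $c=s\kappa$. Put
\[ P(\omega)=\sum_kp_k\omega^k,\qquad P(u,u')=\sum_kp_ku^{d-k}u'^{\,k}, \]
and set
\[ h=\frac{P(x_0,x_1)}{s},\qquad L_n=\frac1s\sum_kp_kx_{n+k},\qquad s^*=\frac{P(\omega)P(\omega^{-1})}{s},\qquad h^*=\frac{P(L_0,L_{-1})}{s^*}. \]

\begin{lemma}\label{lem:ident}
If $d=2$, then
\[ x_0L_0=h+p_2\kappa,\qquad x_1L_{-1}=h+p_0\kappa,\qquad h^*=h. \]
If $d=3$ and $v=x_1L_{-1}-p_0\kappa$, then
\[ x_0v=h+p_3\kappa x_1,\qquad L_0v=h^*+p_3\kappa L_{-1},\qquad hh^*=v^3+p_2\kappa v^2+p_1p_3\kappa^2v+p_0p_3^2\kappa^3. \]
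\end{lemma}

\begin{proof}
Writing $x_n=A\omega^n+B\omega^{-n}$, we have $sL_n=AP(\omega)\omega^n+BP(\omega^{-1})\omega^{-n}$. It follows that
\[ L_{n-1}L_{n+1}=L_n^2+s^*\kappa,\qquad x_n=\frac1{s^*}\sum_kp_kL_{n-k}. \]
So the defining relations are symmetric under
\begin{equation}\label{eq:star}
x_n\leftrightarrow L_{-n},\qquad s\leftrightarrow s^*,\qquad h\leftrightarrow h^*.
\end{equation}

Let $d=2$. The first two identities follow from $x_0x_2=x_1^2+s\kappa$ and $x_{-1}x_1=x_0^2+s\kappa$. Applying \eqref{eq:star} to the first gives $h^*=h$.

Let $d=3$. Then
\[ sv=p_0x_0^2+p_1x_0x_1+p_2x_1^2+p_3x_1x_2, \]
and multiplying by $x_0$ gives the first identity. The element $v$ is fixed by \eqref{eq:star}, so the second identity follows from the first. For the third, \eqref{eq:cheb} gives
\[ x_0L_0=v+p_2\kappa+p_3\kappa z,\qquad x_1L_0-x_2L_{-1}=\kappa(p_3-p_1-p_0z). \]
Adding $(x_0+x_2)L_{-1}=z(v+p_0\kappa)$ to the second of these, we get
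\[ x_0L_{-1}+x_1L_0=zv+\kappa(p_3-p_1). \]
Now substitute these expressions, together with $x_1L_{-1}=v+p_0\kappa$, into
\[ hh^*=(x_0v-p_3\kappa x_1)(L_0v-p_3\kappa L_{-1}). \]
The terms containing $z$ cancel, and the stated cubic remains.
\end{proof}

\begin{prop}\label{prop:star}
The element $s^*$ is a cluster variable in each of the following algebras.
\begin{enumerate}
\item For $d\in\{2,3\}$ and $P(\omega)=p_0+p_d\omega^d$, the ordinary cluster algebra with mutable variables $x_0,x_1,s$, frozen variables $\kappa,p_0,p_d$, and
\[ \hy_0=\frac{x_1^2}{s\kappa},\qquad \hy_1=\frac{s\kappa}{x_0^2},\qquad \hy_s=\frac{p_0x_0^d}{p_dx_1^d}. \]
\item For $P(\omega)=1+a\omega+a\omega^2+\omega^3$ and $\kappa=1$, the generalized cluster algebra \eqref{eq:gen}.
\end{enumerate}
\end{prop}

\begin{proof}
The tables below list a sequence of mutations and the resulting seeds. The last three columns are computed from the matrix mutation rule. At each step, the exchange relation is either one of the identities of Lemma~\ref{lem:ident} or the definition of $h$ or $v$. For $d=2$, we have
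\[
\begin{array}{c|l|c|c|c}
 & \text{cluster} & \hy_0 & \hy_1 & \hy_s\\ \hline
\mu_s & (x_0,x_1,h) & h/(p_2\kappa) & p_0\kappa/h & p_2x_1^2/(p_0x_0^2)\\
\mu_0 & (L_0,x_1,h) & p_2\kappa/h & p_0\kappa/h & x_1^2L_0^2/(p_0p_2\kappa^2)\\
\mu_1 & (L_0,L_{-1},h) & p_2\kappa/h & h/(p_0\kappa) & p_0L_0^2/(p_2L_{-1}^2)
\end{array}
\]
For $d=3$, we have
\[
\begin{array}{c|l|c|c|c}
 & \text{cluster} & \hy_0 & \hy_1 & \hy_s\\ \hline
\mu_s & (x_0,x_1,h) & h/(p_3\kappa x_1) & p_0\kappa x_0/h & p_3x_1^3/(p_0x_0^3)\\
\mu_0 & (v,x_1,h) & p_3\kappa x_1/h & p_0\kappa/v & v^3/(p_0p_3^2\kappa^3)\\
\mu_1 & (v,L_{-1},h) & p_0p_3\kappa^2/(L_{-1}h) & v/(p_0\kappa) & v^3/(p_0p_3^2\kappa^3)\\
\mu_s & (v,L_{-1},h^*) & h^*/(p_3\kappa L_{-1}) & v/(p_0\kappa) & p_0p_3^2\kappa^3/v^3\\
\mu_0 & (L_0,L_{-1},h^*) & p_3\kappa L_{-1}/h^* & h^*/(p_0\kappa L_0) & p_0L_0^3/(p_3L_{-1}^3)
\end{array}
\]
In both cases, one more mutation $\mu_s$ produces $P(L_0,L_{-1})/h^*=s^*$. This proves (1).

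For (2), set $p_0=p_3=\kappa=1$ and $p_1=p_2=a$ in the second table. The three exchange relations in direction $s$ become
\[ sh=P(x_0,x_1),\qquad hh^*=v^3+av^2+av+1,\qquad h^*s^*=P(L_0,L_{-1}). \]
These are the generalized exchange relations for the listed monomials $\hy_s$.
\end{proof}

\subsection{The obstruction}

We index the rows and columns of the matrix $B_\circ$ in \eqref{eq:B0} by $0,1,2,3$.

\begin{theorem}\label{thm:main}
Let $\cA$ be a cluster algebra of geometric type and of full rank, and suppose that $B_\circ$ is a principal submatrix of the exchange matrix of some seed. Then $\cA$ has no weakly rigid monoidal categorification.
\end{theorem}

\begin{proof}
Suppose that it has one. The directions $0,1$ form a Kronecker pair, and we use the notation of Section~\ref{sec:steinberg}. Let $s_2$ and $s_3$ be the cluster variables in directions $2$ and $3$. They belong to $\Pi$.

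Fix $d\in\{2,3\}$. The column $d$ of $B_\circ$ shows that $\hy_d=\alpha\tau^{-d}$ for some $\alpha\in\Pi_\QQ$. Since $\alpha^2=\hy_d^{\,2}(\hy_0\hy_1)^d$ and the seed has full rank, we have $\alpha\neq1$.

The submatrix of $B_\circ$ on $\{0,1,d\}$ is the exchange matrix in Proposition~\ref{prop:star}(1). The substitution
\[ x_0\mapsto\xi_0,\qquad x_1\mapsto\xi_1,\qquad s\mapsto s_d,\qquad \kappa\mapsto c/s_d,\qquad p_0\mapsto\alpha,\qquad p_d\mapsto1 \]
sends the three monomials $\hy$ of that proposition to $\hy_0,\hy_1,\hy_d$. By Theorem~\ref{thm:sep}, the same sequence of mutations gives a cluster variable $s_d^*$ of $\cA$ with
\[ s_d^*\sim(\alpha+\omega^d)(\alpha+\omega^{-d})=1+\alpha\,T_d(z)+\alpha^2. \]
This cluster variable is the class of an object, and the monomials $1,\alpha,\alpha^2$ are distinct. So Corollary~\ref{cor:split} gives $w_d=T_d$.

We have shown that $w_2=T_2$ and $w_3=T_3$. By Theorem~\ref{thm:steinberg}, both $2$ and $3$ are terms of a sequence in which each term divides the next. This is a contradiction.
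\end{proof}

\begin{theorem}\label{thm:generalized}
The reciprocal generalized cluster algebra \eqref{eq:gen} has no weakly rigid monoidal categorification.
\end{theorem}

\begin{proof}
The directions $0,1$ form a Kronecker pair, and $\Pi$ is generated by $s$ and $a$. By Proposition~\ref{prop:star}(2), the algebra has the cluster variable
\[ s^*=\frac1s\Bigl((T_3+2)+a\,(2T_2+2T_1)+a^2\,(T_1+2)\Bigr). \]
Split this sum according to the power of $a$ and the parity. Corollary~\ref{cor:split} then gives $w_3=T_3$ and $w_2=T_2$, which contradicts Theorem~\ref{thm:steinberg}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:generalized} treats $a$ as a frozen variable, as one does when $a$ is a formal coefficient of the scattering diagram. So a cluster monomial times any power of $a$ is required to be simple. In \cite{Gle14}, the exchange coefficients are classes of Frobenius pullbacks, whose tensor squares are not simple. The theorem shows that some relaxation of this kind is unavoidable.
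\end{remark}

\subsection{A reddening sequence}

It remains to see that $B_\circ$ is well behaved from the point of view of scattering diagrams. Recall that the $c$-vectors of the initial seed are the standard basis vectors. Mutation at $k$ negates $c_k$ and adds $\max(\varepsilon b_{kj},0)\,c_k$ to each other $c_j$, where $\varepsilon$ is the common sign of the entries of $c_k$. A mutation sequence is \emph{reddening} if it makes every $c$-vector non-positive.

\begin{prop}\label{prop:red}
The sequence $2,0,1,2,1,3,0,1,3,0,3,0,1$ is a reddening sequence for $B_\circ$.
\end{prop}

\begin{proof}
We list the $c$-vectors after each mutation, writing the four entries of a vector as a string of digits.
\[
\begin{array}{c|rrrr}
 & c_0 & c_1 & c_2 & c_3\\ \hline
\mu_2 & 1000 & 0110 & -0010 & 0001\\
\mu_0 & -1000 & 0110 & -0010 & 3001\\
\mu_1 & -1000 & -0110 & 0210 & 3001\\
\mu_2 & -1000 & 0100 & -0210 & 3001\\
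\mu_1 & -1000 & -0100 & -0010 & 3301\\
\mu_3 & -1000 & 3201 & -0010 & -3301\\
\mu_0 & 1000 & 3201 & -0010 & -6301
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
 & c_0 & c_1 & c_2 & c_3\\ \hline
\mu_1 & 4201 & -3201 & -0010 & -6301\\
\mu_3 & -2100 & -3201 & -0010 & 6301\\
\mu_0 & 2100 & -3201 & -0010 & 0001\\
\mu_3 & 2100 & -3200 & -0010 & -0001\\
\mu_0 & -2100 & 1000 & -0010 & -0001\\
\mu_1 & -0100 & -1000 & -0010 & -0001\\
 & & & &
\end{array}
\]
The final vectors are all non-positive.
\end{proof}

The negative chamber is therefore a cluster chamber for $B_\circ$. By \cite[Theorem 0.3 and Proposition 0.14]{GHKK18}, the theta functions form a basis of the upper cluster algebra with principal coefficients. This basis contains the cluster monomials and has non-negative structure constants. Principal coefficients have full rank, so Theorem~\ref{thm:main} applies to this algebra. Neither the theta basis nor any other basis containing the cluster monomials is the basis of simple objects of a weakly rigid category.

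\end{document}
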